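# Extracting SUSY Parameters from Selectron or Chargino Production without Unification Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much of the gaugino–higgsino sector of the MSSM is fixed by the pair production of a single sparticle, at tree level, with arbitrary phases and no unification relations. Two cases are treated. (a) If only the right selectron is produced, its mass and its unpolarised total cross section at seven generic energies determine $|M_1|$, $|M_2|$, $|\mu|$, $\tan\beta$ and both phases, up to CP conjugation. This holds outside an explicit algebraic set of measure zero, and $e^-e^-$ data remove the exceptions. We also give a necessary and sufficient test of the neutralino mass matrix. (b) If only the light chargino is produced, its production and its decay to $W\tilde\chi^0_1$ leave at most six solutions at almost every point. Neither case requires the production of a second neutralino.

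## 1 Introduction

Supersymmetry stabilises the electroweak scale, but its breaking introduces many new parameters. In the Minimal Supersymmetric Standard Model (MSSM) [1], six of them govern the charginos and neutralinos. So far the LHC has only constrained this sector [2], and a future lepton collider might reach just one visible sparticle. It is therefore important to know what a single process can determine.

Díaz [3], reviewing work with de Carlos and with King, studied this question in supergravity. He assumed universal soft masses, real parameters, radiative symmetry breaking and a boundary condition on the bilinear term $B$. His numerical curves show that the remaining parameters follow from the selectron or chargino mass, the corresponding total cross section and the lightest neutralino mass.

Other analyses relax these assumptions by using more observables.

- Selectron and chargino data were used for parameter extraction in [4, 5]. The $M_1$ dependence of selectron rates was studied in [6], and Peskin [7] expressed the selectron amplitudes through neutralino propagator functions.
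- Analytic inversions of the chargino and neutralino sectors were given in [8, 9].
- The most economical complete reconstruction we know is that of Choi, Kalinowski, Moortgat-Pick and Zerwas [10]. It needs the masses of $\tilde\chi^\pm_1$, $\tilde\chi^0_1$ and $\tilde\chi^0_2$, and polarised cross sections for both $\tilde\chi^+_1\tilde\chi^-_1$ and $\tilde\chi^0_1\tilde\chi^0_2$. Uniqueness is shown numerically at a reference point.

Here we prove that the selectron process of [3] generically determines all six parameters by itself. We also prove that the chargino process generically determines them up to six choices. These statements are global in parameter space. They concern exact tree-level observables, and we make no estimate of experimental precision.

Recovering a matrix from one element of its resolvent is a classical idea, going back to Stieltjes. Related methods extract heavy poles from low-energy amplitudes [11]. Two further problems arise here. The total cross section is an integral quadratic in the resolvent. Moreover, the resolvent is that of $M^\dagger M$, which does not retain the Majorana phases of the mass matrix $M$.

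## 2 The Unconstrained Model

We use the conventions of [1] and neglect the electron mass and slepton mixing. The gauge couplings and gauge boson masses are known. Write
$$a=m_Zs_W,\qquad b=m_W,\qquad Z=m_Z^2=a^2+b^2 .$$
We assume $\mu\ne0$ and rephase the fields so that $\mu>0$. A *point* of the model is $\theta=(M_1,M_2,\mu,\beta)$, with $M_1,M_2$ complex and $0<\beta<\pi/2$. Define
$$p=\mu\sin2\beta,\qquad q=\mu\cos2\beta,\qquad x=M_1+p,\qquad y=M_2+p .$$
In the basis $(\tilde B,\,-\tilde W^3,\,s_\beta\tilde H_u-c_\beta\tilde H_d,\,s_\beta\tilde H_d+c_\beta\tilde H_u)$ the neutralino mass matrix is
$$M=\begin{pmatrix}M_1&0&a&0\\0&M_2&b&0\\a&b&p&q\\0&0&q&-p\end{pmatrix},\qquad 
X\equiv M^\dagger M=\begin{pmatrix}k+a^2&a\eta^\dagger\\a\eta&Y\end{pmatrix}. \tag{1}$$
Here $k=|M_1|^2$ and
$$\eta=\begin{pmatrix}b\\x\\q\end{pmatrix},\qquad 
Y-\mu^2=\begin{pmatrix}\delta&b\bar y&bq\\by&Z&0\\bq&0&0\end{pmatrix},\qquad \delta=|M_2|^2+b^2-\mu^2. \tag{2}$$

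Let $m_i$ be the neutralino masses and $w_i=|N_{i1}|^2$ their bino fractions. Right selectron production probes the function
$$G(\tau)=\left[(X+\tau)^{-1}\right]_{11}=\sum_i\frac{w_i}{\tau+m_i^2}. \tag{3}$$
It is unchanged by CP conjugation, $M_{1,2}\to\bar M_{1,2}$, and by $\tan\beta\to\cot\beta$. We call points related in these ways *equivalent*. With the usual restriction $\tan\beta\ge1$, only CP conjugation remains.

We call a point *non-degenerate* if $G$ has four poles, that is, if the masses are distinct and all $w_i>0$. This says that the bino is a cyclic vector of $X$. It therefore fails only on the zero set of a polynomial in $p$, $q$ and the real and imaginary parts of $M_{1,2}$.

This polynomial is nonzero at $M_1=M_2=0$, $q\neq0$. Indeed, for real $M$ with $q\ne0$, an eigenvector without a bino component requires $M_2=-p$. So at this point the eigenvalues of $M$ are distinct and every eigenvector contains some bino. The characteristic polynomial is
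$$\lambda\left[\lambda^3-(Z+\mu^2)\lambda-Zp\right]. \tag{4}$$
The roots of the cubic are nonzero and sum to zero, so no two are opposite and the four masses differ.

Almost every point is thus non-degenerate. The same holds within the real model, and within any family $M_2=\kappa M_1$, which includes the models of [3].

## 3 Selectron Production

Suppose that $\tilde e_R$ can be pair produced and that its mass $m>0$ is known. Put $\tau=-t$. Averaging the helicity cross sections for photon, $Z$ and neutralino exchange [7] gives
$$\sigma(s)=\frac{\pi\alpha^2}{s^4}\int_{\tau_-}^{\tau_+}d\tau\,K(\tau,s)\left[\frac1{c_W^4}\left(\frac{s-b^2}{s-Z}-sG(\tau)\right)^2+A_L^2\right]. \tag{5}$$
Here $K=s\tau-(\tau+m^2)^2$, and $\tau_\pm$ are the zeros of $K$. The term $A_L=1+(s_W^2-\frac12)s/[c_W^2(s-Z)]$ does not involve the neutralinos. We work in any open interval of $s$ above both $4m^2$ and $Z$.

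Our main result is the following.

**Theorem 1.** *Let $\theta$ be non-degenerate. For almost every choice of seven energies in the interval, the points having the same seven cross sections as $\theta$ satisfy the following.*

*(a) At most three of them are inequivalent.*

*(b) If $\mathcal R(\theta)\ne0$, where $\mathcal R$ is the polynomial (14), all of them are equivalent to $\theta$. This polynomial does not vanish identically, even when restricted to real $M_1,M_2$.*

*(c) Whatever the value of $\mathcal R$, those with the same finite ratio $|M_2/M_1|$ as $\theta$ are equivalent to $\theta$.*

We first recover $G$ from $\sigma$, and then the parameters from $G$.

**Lemma 1.** *Let $G$ and $\hat G$ be finite sums of the form (3) with non-negative weights. If their cross sections agree on an interval, then $G=\hat G$.*

*Proof.* Let $I_j(s)=\int_{\tau_-}^{\tau_+}K\,(G^j-\hat G^j)\,d\tau$ for $j=1,2$. Equality of the cross sections means
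$$s(s-Z)\,I_2=2(s-b^2)\,I_1. \tag{6}$$
Set $s=m^2(1+\omega)^2/\omega$ with $\omega>1$, so that $\tau_\pm=m^2\omega^{\pm1}$. Partial fractions give
$$I_j=(\text{rational function of }\omega)+\sum_\lambda\rho_j(\lambda,s)\left[\ln\omega+\ln\frac{m^2\omega+\lambda}{m^2+\lambda\omega}\right].$$
Here $\rho_j(\lambda,s)$ is the residue of the integrand at $\tau=-\lambda$. It is a polynomial in $s$ of degree at most one.

The functions $1$, $\ln\omega$ and $\ln(\omega+\nu)$, for distinct $\nu>0$, are linearly independent over the rational functions, because their branch points differ. Hence the coefficients $J_1,J_2$ of any one logarithm in $I_1,I_2$ satisfy (6) by themselves. Since $b^2\ne0,Z$, the polynomial $J_1$ vanishes at $s=0$ and $s=Z$. Its degree is at most one, so $J_1=0$, and then $J_2=0$.

Take $\lambda\ne0,m^2$ and let $\lambda'=m^4/\lambda$. The coefficient of $\ln(\omega+\lambda/m^2)$ is
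$$J_j=\rho_j(\lambda,s)-\rho_j(\lambda',s).$$
Let $e$ and $f$ be the difference and the sum of the weights of $G$ and $\hat G$ at $\lambda$. Define $e',f'$ likewise at $\lambda'$. With $s_0=2m^2-\lambda-\lambda'$ we have
$$K(-\lambda,s)=-\lambda(s-s_0),\qquad \partial_\tau K(-\lambda,s_0)=\lambda-\lambda' .$$
Thus $J_1=0$ gives $\lambda e=\lambda'e'$. At $s=s_0$ only the double poles contribute to $J_2$, and $J_2=0$ gives $ef+e'f'=0$. If $e\ne0$, then $e'$ has the same sign as $e$ and $f,f'>0$, a contradiction. So $e=0$.

We are left with $G-\hat G=e_0/\tau+e_1/(\tau+m^2)$. The coefficient of $\ln\omega$ in $I_1$ is then $-2m^4e_0-sm^2e_1$. It must vanish identically, so $e_0=e_1=0$. ∎

To pass to finitely many energies we use a theorem of Sontag [12]. Let a response be jointly real-analytic in $r$ parameters and an input, and fix one parameter value. For almost every set of $r+1$ inputs, any parameter value that reproduces the response at those inputs reproduces it at all inputs.

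The function (5) is analytic, since $\tau>0$ throughout the integral, and here $r=6$. So for almost every set of seven energies, the points considered in Theorem 1 are exactly those with the same $G$ as $\theta$.

We now invert $G$. The block form (1) gives
$$\frac1{G(-z)}=k+a^2-z+a^2\,\Sigma(z),\qquad \Sigma(z)=\eta^\dagger(z-Y)^{-1}\eta=\frac{S_0}{z}+\frac{S_1}{z^2}+\dots \tag{7}$$
Thus $G$ determines $k$ and $\Sigma$. If $G$ has four poles, $G(-z)$ has three simple zeros $\lambda_1<\lambda_2<\lambda_3$, at which it is increasing. Therefore
$$\Sigma(z)=\sum_{j=1}^3\frac{r_j}{z-\lambda_j}=\frac{N(z)}{D(z)},\qquad r_j>0,\qquad D(z)=\prod_j(z-\lambda_j). \tag{8}$$
Since $Y$ is a $3\times3$ matrix, $D(z)=\det(z-Y)$, and $T=\sum_j\lambda_j$ is its trace.

From these known quantities we form a monic cubic and a monic sextic in a trial variable $u$:
$$E(u)=D(u+b^2)+b^2\left[S_1-S_0(u+b^2+Z)\right],\qquad P(u)=D(u)E(u)-b^4Z\,N(u). \tag{9}$$
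We also form the polynomial
$$d(u)=\frac{Z(T-Z-3u)}{b^2}-2Z-\frac{E(u)}{b^4}$$
and a symmetric $3\times3$ matrix $\Gamma(u)$:
$$\begin{aligned}
\Gamma_{00}&=u-\frac{D(u)}{b^2Z},& 2\Gamma_{01}&=S_0-b^2-k-u,\\
\Gamma_{11}&=k,& 2\Gamma_{02}&=-\frac{D(u+Z)}{b^2Z}-\Gamma_{00}-\Gamma_{22},\\
\Gamma_{22}&=T-b^2-Z-2u,\qquad& 2\Gamma_{12}&=k+\Gamma_{22}-d(u).
\end{aligned} \tag{10}$$

**Lemma 2.** *At a non-degenerate point, $\lambda_1<\mu^2<\lambda_2$ and $P(\mu^2)=0$. Moreover, $\Gamma(\mu^2)$ is the Gram matrix of $p,M_1,M_2$, regarded as vectors in the plane.*

*Conversely, let $G$ have the form (3), with four poles and positive weights of sum one. Suppose $P$ has a root $u\in(\lambda_1,\lambda_2)$ at which $\Gamma$ is positive semidefinite and singular, with $\Gamma_{00}>0$. Then $G$ belongs to an MSSM point with $\mu^2=u$.*

*Proof.* From (2),
$$\begin{gathered}
D(\mu^2+l)=l(l-\delta)(l-Z)-b^2|y|^2l-b^2q^2(l-Z),\\
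T=3\mu^2+\delta+Z,\qquad S_0=b^2+|x|^2+q^2,\\
S_1-\mu^2S_0=b^2\delta+Z|x|^2+2b^2\,\mathrm{Re}(x\bar y)+2b^2q^2 .
\end{gathered} \tag{11}$$
In particular,
$$D(\mu^2)=b^2Zq^2,\qquad D(\mu^2+Z)=-b^2Z|y|^2. \tag{12}$$
If $q=0$, the last basis vector in (1) decouples and the point is degenerate. So $D(\mu^2)>0\ge D(\mu^2+Z)$. For a monic cubic with three real roots this forces $\lambda_1<\mu^2<\lambda_2$.

The solution of $(Y-\mu^2)\xi=\eta$ is
$$\xi_1=\frac1b,\qquad \xi_2=\frac{x-y}Z,\qquad q\,\xi_3=1-\frac\delta{b^2}-\frac{\bar y(x-y)}Z .$$
We compute $\Sigma(\mu^2)=-\eta^\dagger\xi$ from this solution, and $E(\mu^2)$ from (11):
$$\Sigma(\mu^2)=\frac\delta{b^2}-2-\frac{|x-y|^2}Z,\qquad E(\mu^2)=b^2Z\delta-2b^4Z-b^4|x-y|^2. \tag{13}$$
Hence $P(\mu^2)=0$ and $d(\mu^2)=|M_1-M_2|^2$. Equations (11) and (12) now show that $\Gamma(\mu^2)$ has diagonal entries $p^2$, $|M_1|^2$, $|M_2|^2$. Its off-diagonal entries are $p\,\mathrm{Re}M_1$, $p\,\mathrm{Re}M_2$ and $\mathrm{Re}(M_1\bar M_2)$.

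For the converse, choose $p>0$ and $M_1,M_2$ with Gram matrix $\Gamma(u)$, and set $q^2=D(u)/(b^2Z)>0$. This point has $\mu^2=u$. By (10)–(12) it reproduces $k$, $T$, $D(u)$ and $D(u+Z)$, and hence the monic cubic $D$.

The entry $\Gamma_{01}$ shows that it reproduces $S_0$. The entry $\Gamma_{12}$ shows that it reproduces $E(u)$, and hence $S_1$. These data fix $N$ up to a constant, and $P(u)=0$ fixes the constant. By (7) the point reproduces $G$. ∎

Given $\mu^2$, the Gram matrix fixes $p$ and $q^2=\mu^2-p^2$, and it fixes $(M_1,M_2)$ up to conjugation. Thus **$G$ and $\mu^2$ determine the point up to equivalence**. It remains to count the possible values of $\mu^2$.

*Proof of Theorem 1(a).* The possible values are zeros of $F=E-b^4Z\Sigma$ in $(\lambda_1,\lambda_2)$. On this interval
$$F'''(u)=6+6b^4Z\sum_j\frac{r_j}{(u-\lambda_j)^4}>0 .$$
By Rolle's theorem there are at most three zeros.

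*Proof of Theorem 1(b).* A possible value must also satisfy $\det\Gamma(u)=0$, because three vectors in a plane are linearly dependent.

For any $\theta$, compute $D$, $N=D\Sigma$, $T$, $S_0$ and $S_1$ from (2). They are polynomial in the parameters, and $P(\mu^2)=0$ holds identically by continuity. Let $u_1,\dots,u_5$ be the complex roots of the monic polynomial $P(u)/(u-\mu^2)$, and define
$$\mathcal R(\theta)=\prod_{j=1}^5\det\Gamma(u_j). \tag{14}$$
This is a resultant, so it is a polynomial in $p$, $q$ and the real and imaginary parts of $M_{1,2}$. If $\mathcal R\ne0$, then $\mu^2$ is the only common root of $P$ and $\det\Gamma$, which proves uniqueness.

We must exhibit one real point with $\mathcal R\ne0$. It need not be non-degenerate. Fix $p,q>0$, take $M_2=-p$ and $M_1=x-p$, and let $x\to+\infty$. With $l=u-\mu^2$,
$$D=(l-Z)(l-b^2)(l+q^2),\qquad \Sigma=\frac{x^2}{l-Z}+\frac{b^2+q^2}{l-b^2},$$
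$$E=E_0(l)-b^2x^2(l+b^2),\qquad P=P_0(l)-b^2x^2\,l(l-a^2)(l-b^2)(l+q^2).$$
Here $E_0$ and $P_0$ are monic, of degrees three and six, and independent of $x$. One root of $P$ is $l=0$. Three others tend to $b^2$, $-q^2$ and $a^2$, and the last two behave as $\pm bx$. We evaluate at these five roots
$$\det\Gamma=-\Gamma_{00}\Gamma_{12}^2+\Gamma_{00}\Gamma_{11}\Gamma_{22}+2\Gamma_{01}\Gamma_{02}\Gamma_{12}-\Gamma_{11}\Gamma_{02}^2-\Gamma_{22}\Gamma_{01}^2 . \tag{15}$$

At the three bounded roots, $\Gamma_{00}$ tends respectively to
$$\mu^2+b^2,\qquad p^2,\qquad p^2+2a^2(a^2+q^2)/Z,$$
all of which are positive. Also $\Gamma_{12}=-x^2l/(2b^2)+O(x)$, $\Gamma_{11}=O(x^2)$ and $\Gamma_{01}=O(x)$, while $\Gamma_{02}$ and $\Gamma_{22}$ are bounded. The first term of (15) grows as $x^4$, and the others are $O(x^3)$.

At the two large roots, $P=0$ gives $E=b^4Z\Sigma=O(x)$. Hence $d=O(x)$ and $\Gamma_{12}\sim x^2/2$. Furthermore $\Gamma_{00}\sim-l^3/(b^2Z)$. The entries $\Gamma_{11},\Gamma_{02}$ are $O(x^2)$, and $\Gamma_{01},\Gamma_{22}$ are $O(x)$. The first term of (15) grows as $x^7$, and the others are $O(x^6)$.

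All five factors of (14) are therefore nonzero for large $x$.

*Proof of Theorem 1(c).* If $|M_2|=\kappa|M_1|$, the entry $\Gamma_{22}$ gives directly
$$\mu^2=\tfrac12\left(T-b^2-Z-\kappa^2k\right). \tag{16}$$
This completes the proof of Theorem 1. ∎

The passage from $G$ to the parameters is constructive. When $\mathcal R\ne0$, the greatest common divisor of $P$ and $\det\Gamma$ is $u-\mu^2$. Euclid's algorithm then gives $\mu^2$, and (10) gives the other five parameters.

The competing points in part (b) may have arbitrary phases. So at almost every real point, these CP-even cross sections also establish that the neutralino sector conserves CP.

Lemma 2 is also a test of the model. Four masses and three independent bino fractions are seven numbers depending on six parameters, and the lemma states exactly which sets are allowed. It plays the role of the narrow allowed band in [3], without the supergravity assumptions.

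In supergravity $\kappa$ is known, so (16) applies at every non-degenerate point. With $\tan\beta\ge1$, the one-loop renormalisation group equations then give
$$M_{1/2}=\frac{\alpha_X}{\alpha_1}|M_1|,\qquad m_0^2=m^2-\tfrac2{11}\left(M_{1/2}^2-|M_1|^2\right)+a^2\cos2\beta ,$$
where $\alpha_X$ is the unified coupling. The conventional sign of $\mu$ is the sign of $M_1$ in our phase convention. Neither the condition on $B$ nor the minimisation of the Higgs potential has been used. They are needed only for $A$ and $B$, which do not enter (5).

Finally, the exceptional points disappear if the same selectron is also produced in $e^-e^-$ collisions.

**Theorem 2.** *The cross section (5) and the angular distribution of $e^-_Re^-_R\to\tilde e^-_R\tilde e^-_R$, both known on an energy interval, determine every point up to equivalence, including the degenerate points.*

*Proof.* Lemma 1 gives $G$, and hence $k$, $S_0$ and $(X^2)_{11}$. Up to a known factor, the $e^-e^-$ distribution is $|H(\tau)+H(\tau')|^2$ [7]. Here $-\tau$ and $-\tau'$ are the two squared momentum transfers, and
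$$H(\tau)=\left[M(X+\tau)^{-1}\right]_{11}=\sum_\lambda\frac{c_\lambda}{\tau+\lambda},$$
with $\lambda$ running over the distinct eigenvalues of $X$.

The distribution is a rational function of $(\tau,\tau')$ known on an open set, so it is known everywhere. Its coefficient of $1/[(\tau+\lambda)(\tau'+\lambda')]$ is $2\,\mathrm{Re}(c_\lambda\bar c_{\lambda'})$. This fixes the $c_\lambda$ up to a common phase and conjugation. The same is then true of $H_n=\sum_\lambda c_\lambda\lambda^n=(MX^n)_{11}$. From (1),
$$\begin{aligned}
H_0&=M_1,\qquad H_1=M_1(k+a^2)+a^2x,\\
H_2&=M_1(X^2)_{11}+a^2x\,(k+a^2+Z+\mu^2)+a^2b^2y .
\end{aligned}$$
The first two equations give $M_1$ and $x$, and the condition $p=x-M_1>0$ fixes the common phase. Next, $q^2=S_0-b^2-|x|^2$ gives $\mu^2=p^2+q^2$. The last equation gives $y$, and hence $M_2$. ∎

## 4 Chargino Production

Suppose now that only $\tilde\chi^+_1\tilde\chi^-_1$ pairs are observed, with the decay $\tilde\chi^\pm_1\to W^\pm\tilde\chi^0_1$. Call the chargino and neutralino masses $m_C$ and $m_N$.

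Polarised production measures the mixing elements $U_1=|U_{11}|$ and $V_1=|V_{11}|$ [8, 10]. With complex parameters, these four numbers leave a two-dimensional family of solutions. In [10] the family is resolved by producing $\tilde\chi^0_2$. We use instead the couplings in the decay,
$$O^L=N_{12}V_{11}^*-\tfrac1{\sqrt2}N_{14}V_{12}^*,\qquad O^R=N_{12}^*U_{11}+\tfrac1{\sqrt2}N_{13}^*U_{12}.$$
In the spin density matrix of the decay, the quantities $|O^L|^2\pm|O^R|^2$ and the real and imaginary parts of $O^LO^{R*}$ multiply independent tensors (eqs. (32) and (33) of [13]). Its shape therefore fixes the complex ratio $r=O^L/O^R$, without a measurement of the width. Our data are the six real numbers
$$\Phi(\theta)=(m_C,\,U_1,\,V_1,\,m_N,\,\mathrm{Re}\,r,\,\mathrm{Im}\,r).$$
We define $\Phi$ on the open set where $m_C$ and $m_N$ are simple and nonzero, $0<U_1,V_1<1$ and $O^R\ne0$. It is real-analytic there.

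**Theorem 3.** *For almost every point $\theta$, the data $\Phi(\theta)$ are defined and are shared by at most six points. These points are obtained from the zeros of the determinant (21) on the circle (18).*

We first derive the equations. Rephase the gauginos, the two higgsino doublets and the chargino state so that the first rows of the two mixing matrices are positive unit vectors $(U_1,U_2)$ and $(V_1,V_2)$. This leaves $r$ unchanged.

In this convention $\mu$ is complex. So are the off-diagonal entries $g_u,g_d$ of the chargino mass matrix, whose moduli are $\sqrt2m_Ws_\beta$ and $\sqrt2m_Wc_\beta$. The singular value decomposition reads
$$\begin{aligned}
M_2&=m_CU_1V_1+\zeta U_2V_2,&\qquad g_u&=m_CU_1V_2-\zeta U_2V_1,\\
g_d&=m_CU_2V_1-\zeta U_1V_2,&\mu&=m_CU_2V_2+\zeta U_1V_1,
\end{aligned} \tag{17}$$
where $\zeta$ is complex and $|\zeta|>m_C$ is the heavy chargino mass. The condition $|g_u|^2+|g_d|^2=2m_W^2$ puts $\zeta$ on a circle:
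$$\zeta=\zeta_0+\rho e^{i\vartheta},\qquad \zeta_0=\frac{2m_CU_1U_2V_1V_2}{C},\qquad \rho^2=\frac{2m_W^2}{C}-m_C^2+\zeta_0^2, \tag{18}$$
with $C=U_1^2V_2^2+U_2^2V_1^2$. This is the one-parameter family of chargino matrices noted in [10].

Let $n_i=N_{1i}^*$ and $t_W=s_W/c_W$, and define
$$n_W=n_2,\qquad n_Z=\tfrac12(n_2-t_Wn_1),\qquad h_u=-n_4/\sqrt2,\qquad h_d=n_3/\sqrt2 .$$
The last three rows of the neutralino mass equation, together with $\bar O^L=\bar r\,\bar O^R$, become
$$\begin{aligned}
M_2n_W+g_uh_u+g_dh_d&=m_N\bar n_W,\\
g_dn_Z+\mu h_u&=m_N\bar h_d,\\
g_un_Z+\mu h_d&=m_N\bar h_u,\\
V_1n_W+V_2h_u&=\bar r\,(U_1\bar n_W+U_2\bar h_d).
\end{aligned} \tag{19}$$
Only the first row of the mass equation contains $M_1$:
$$M_1n_1=m_N\bar n_1+t_W(g_uh_u+g_dh_d). \tag{20}$$

Write (19) as $\mathcal A\nu=\mathcal B\bar\nu$, with $\nu=(n_W,n_Z,h_u,h_d)^T$. This real-linear system has a nonzero solution exactly when
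$$\Delta(\zeta)\equiv\det\begin{pmatrix}\mathcal A&-\mathcal B\\-\bar{\mathcal B}&\bar{\mathcal A}\end{pmatrix}=0. \tag{21}$$
The variable $\zeta$ enters linearly in three rows, and $\bar\zeta$ in three others. On the circle, $\Delta$ is therefore a trigonometric polynomial in $\vartheta$ of degree at most three. Unless it vanishes identically, it has at most six zeros.

*Proof of Theorem 3.* We first show that the data generically allow no continuous family of solutions, and then count the solutions.

*Step 1: the Jacobian of $\Phi$ is nonzero almost everywhere.* Consider the two connected sets $\mathcal C_\pm$ of chargino parameters on which $\pm\mathrm{Im}(M_2\mu\bar g_u\bar g_d)>0$. On these sets the chargino matrix is invertible, and neither of its Hermitian squares is diagonal. So $m_C$ is simple and nonzero, and $0<U_1,V_1<1$. From (17),
$$\mathrm{Im}(M_2\mu\bar g_u\bar g_d)=m_CU_1U_2V_1V_2\,(m_C^2-|\zeta|^2)\,\mathrm{Im}\,\zeta .$$
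The two sets thus correspond to the two signs of $\mathrm{Im}\,\zeta$, and $(m_C,U_1,V_1,\vartheta)$ are analytic coordinates on each.

Now treat $m_N$ as a free real variable and normalise $n_Z=e^{i\psi}$. If $|m_N|\ne|\mu|,|M_2|$, the first three equations of (19) determine $h_u$, $h_d$ and $n_W$. The fourth gives $r$, and (20) gives $M_1$. Both are quotients of analytic functions on the connected six-dimensional manifolds $\mathcal C_\pm\times\mathbb R\times S^1$.

Almost every point of the model arises in this way. The exceptions have $n_1=0$, which makes the point degenerate, or $m_N\in\{|\mu|,|M_2|\}$. The latter set is null because two polynomials do not vanish identically. We have $\det(X-|\mu|^2)\ne0$ at the point used in (4). We have $\det(X-|M_2|^2)\neq0$ at $M_2=0\ne M_1$, where $\det M=M_1b^2p$.

Zero sets of nonzero analytic functions are null, and so are their smooth images in the same dimension. It is therefore enough to find one place on each manifold where $O^R\ne0$ and
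$$J=\frac{\partial(\mathrm{Re}\,r,\mathrm{Im}\,r)}{\partial(\vartheta,\psi)}\ne0 .$$
At $m_N=0$ the solution is
$$h_u=-\frac{g_d}{\mu}e^{i\psi},\qquad h_d=-\frac{g_u}{\mu}e^{i\psi},\qquad n_W=\frac{2g_ug_d}{\mu M_2}e^{i\psi}.$$
Hence $r$ depends on $\psi$ only through a factor $e^{-2i\psi}$, and $|r|=|f(\zeta)|$, where
$$f=\frac{g_d\,(2g_uV_1-M_2V_2)}{g_u\,(2g_dU_1-M_2U_2)},\qquad f(0)=\frac{V_1}{U_1},\qquad f(\infty)=\frac{U_1(1+V_1^2)}{V_1(1+U_1^2)} .$$
For $U_1\ne V_1$, $f$ is a non-constant rational function of $\zeta/m_C$. The four linear factors in $f$ vanish only at real $\zeta$.

Fix $U_1\neq V_1$ and take $m_C$ small. The circle (18) then encloses all zeros and poles of $f$, and $|\zeta|>m_C$ on it. The function $\ln|f|$ is harmonic and non-constant outside the circle, including at infinity. By the maximum principle it is not constant on the circle. By analyticity, $\partial_\vartheta|f|\ne0$ at all but finitely many $\vartheta$. So both half circles contain places with $O^R\neq0$ and $J\ne0$.

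*Step 2: the solutions are isolated.* By Sard's theorem the critical values of $\Phi$ form a null set. By Step 1, $\Phi$ is a local diffeomorphism almost everywhere, so the preimage of that set is also null. For almost every $\theta$, therefore, $\Phi(\theta)$ is a regular value, and every point with these data is isolated among such points.

*Step 3: counting.* Take any point with these data, with its $\zeta$ and $\nu$. The conditions that $m_C$ and $m_N$ be simple and lightest are open, so they survive the small deformations below.

If $n_1=0$, we could vary $M_1$ without changing the data, contrary to Step 2. So $n_1\ne0$, and (20) defines $M_1(\nu)$.

Suppose (19) had a second solution, independent of $\nu$ over the reals. Solutions $\nu'$ close to $\nu$ would give nearby points with the same data. Step 2 would then force $M_1(\nu')=M_1(\nu)$, making $m_N$ a multiple mass. So the solution space has real dimension one, and $\zeta$ determines the point.

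Suppose finally that $\rho>0$ and that $\Delta$ vanished on the whole circle. The one-dimensional solution space would then continue to nearby $\zeta$, giving an arc of points with the same data. This again contradicts Step 2.

Hence at most six values of $\zeta$ occur, and each gives one point. ∎

For each zero of $\Delta$, equation (17) gives $M_2$, $\mu$ and $\tan\beta=|g_u/g_d|$, and (19) and (20) give $M_1$. A candidate is discarded if it has a chargino lighter than $m_C$ or a neutralino lighter than $m_N$.

If the right selectron is also produced, one cross section removes the remaining choice. For almost every $\theta$, Theorem 1(b) applies, $\mathrm{Im}\,r\ne0$ and $U_1\ne V_1$. CP conjugation sends $r$ to $\bar r$, and $\tan\beta\to\cot\beta$ exchanges $U_1$ and $V_1$. So no other candidate is equivalent to $\theta$, and each has a different $G$. By Lemma 1 its selectron cross section differs from the true one except at isolated energies. A single generic energy then selects $\theta$, including the signs of the phases.

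## 5 Conclusions

The extraction of the gaugino and higgsino parameters proposed in [3] can be freed from universality, CP conservation and the supergravity boundary conditions.

In the selectron case, the mass and seven unpolarised total cross sections fix all six parameters at almost every point, up to CP conjugation when $\tan\beta\ge1$. Every non-degenerate point has at most three inequivalent solutions, and only one if the gaugino mass ratio is known. With $e^-e^-$ data there are no exceptional points. Lemma 2 characterises exactly the non-degenerate sets of masses and bino fractions that the MSSM can produce.

In the chargino case, the chiral structure of the decay generically reduces a two-dimensional family of solutions to at most six. Neither case needs $\tilde\chi^0_2$ to be produced, as the reconstruction of [10] does.

We have not decided whether the bounds three and six are attained. The theorems also say nothing about the luminosity required. A heavy neutralino with a small bino fraction affects (5) only weakly, and the inversion should then be very sensitive to errors. Loop corrections [14] bring in further parameters and would have to be included in a realistic fit.
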